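\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{proof}{{\it Proof.}~}{$~~\Box$\medskip}

\newcommand{\bd}{{\bf d}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\oC}{\omega{\bf Cat}}
\newcommand{\pPoly}{{\bf pPoly}}
\newcommand{\pOpe}{{\bf pOpe}}
\newcommand{\Glob}{{\bf Glob}}
\newcommand{\pSet}{Set^{\pOpe^{op}}}
\newcommand{\lf}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}

\begin{document}

\title{On positive opetopic cardinals, forests\\ and positive-to-one polygraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of M.~Zawadowski: positive-to-one polygraphs are the presheaves on the category of positive opetopes, and strict $\omega$-categories are monadic over them, the free functor being the inclusion. We present a positive opetopic cardinal as a tower of forests. Its composite in an $\omega$-category is then given by one recursion, in which no choices are made. Monadicity follows from the fact that a retract of a bijection is a bijection.
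\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains new proofs of the two main theorems of \cite{Z}. Both concern the category $\pPoly$ of positive-to-one polygraphs. These are the free strict $\omega$-categories in which the codomain of each generator is a generator and its domain is not an identity. The shapes of their cells are finite structures called positive opetopic cardinals. Each cardinal $S$ gives a polygraph $S^*$, and the cardinals that are shapes of generators form the category $\pOpe$ of positive opetopes.

\begin{main}\label{A}
The functor $\pPoly\to\pSet$ that sends $A$ to $\pPoly((-)^*,A)$ is an equivalence of categories.
\end{main}

\begin{main}\label{B}
The inclusion $\be:\pPoly\to\oC$ has a right adjoint, and this right adjoint is monadic.
\end{main}

We keep the definitions of \cite{Z} and use none of its results. Apart from the generalities recalled in the Appendix, we quote only Beck's theorem and the monadicity of $\oC$ over globular sets. Both are used only for Theorem \ref{B}.

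There are other approaches to presheaf categories of polygraphs. Harnik, Makkai and Zawadowski \cite{HMZ} identify many-to-one polygraphs with multitopic sets, and Ho Thanh \cite{HT} identifies them with presheaves on opetopes defined by polynomial monads. Henry \cite{He}, building on \cite{CJ}, proves that a wide range of classes of polygraphs, including ours, are presheaf categories, with shapes defined abstractly. To reach Theorem \ref{A} along any of these routes one must also compare the shapes with those of \cite{Z}. Here the shapes and the equivalence are treated together.

\subsection*{Cardinals as towers of forests}

Consider arrows $f:x\to y$, $g:y\to z$, $h:z\to w$, $k:x\to z$, $l:x\to w$ and two $2$-dimensional faces $a:(f,g)\Rightarrow k$, $b:(k,h)\Rightarrow l$. The faces that are not codomains are
\[ L_0=\{x\},\qquad L_1=\{f,g,h\},\qquad L_2=\{a,b\}. \]
Every other face is the codomain of exactly one of them. In each dimension $j$, the elements of $L_{j+1}$ are the nodes of a forest, whose edges are the $j$-dimensional faces and whose leaves are the elements of $L_j$. We show that such a tower of forests, together with the equation $\partial\partial=0$, is equivalent to the four axioms of \cite{Z}. In this form it takes a few lines to see that cardinals have domains and codomains and can be glued. This replaces the Path Lemma and the analysis of orders in \cite[Sections 4--6]{Z}.

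Describing opetopes by towers of trees is due to Kock, Joyal, Batanin and Mascari \cite{KJBM}. The use of chain complexes for this purpose is due to Steiner \cite{S2}, and the identity $\partial\lf{x}=\partial x$ in Proposition \ref{spine} occurs in the proof of his Theorem 5.2. For related descriptions of positive opetopes see \cite{Z2}, \cite{Lc} and \cite[Section 9.4]{Ha}.

\subsection*{Categories and functors}

For a presheaf $X$ on $\pOpe$, the maps from cardinals to $X$ are the cells of an $\omega$-category $X^*$, with composition by gluing, as in \cite{Z}. The heart of Theorem \ref{A} is that $X^*$ is free. In \cite{Z} a cardinal is cut at a saddle face, and the composite is shown to be independent of the cut. We never cut. We compute the composite by recursion along the top forest, substituting $(m+1)$-cells for the $m$-dimensional faces. Substitution of this kind is the replacement operation of \cite{HMZ}. We obtain it, and the identities it satisfies, from freeness one dimension lower.

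For Theorem \ref{B} we use the whiskering device of V.~Harnik, presented in \cite[Section 14]{Z}. We apply it to a whole polygraph at once and conclude by a retract argument. Principal pushouts, simple $\omega$-categories and Kan extensions are then not needed. The opening reduction to globular sets is that of M\'etayer \cite{Me}, who follows \cite{B} and treats all polygraphs. We cannot use the rest of his argument. Its lifting lemma (Lemma 2 of the arXiv version) is stated for any map of underlying globular sets, but the square asserted there forces that map to preserve composition of $1$-cells. Indeed, \cite{Z} lists monadicity over all polygraphs as open. A remark at the end of Section \ref{sec-monadic} shows that our proof covers that case too.

\subsection*{The content}

Section \ref{sec-hyp} fixes the notation for hypergraphs and forests. Section \ref{sec-card} contains all the combinatorics of cardinals. In Section \ref{sec-diag} we construct $X^*$, and in Section \ref{sec-free} we show that it is a polygraph. Theorem \ref{A} is proved in Section \ref{sec-presheaf} and Theorem \ref{B} in Section \ref{sec-monadic}. Our conventions on $\omega$-categories and polygraphs are in the Appendix.

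\section{Positive hypergraphs and forests}\label{sec-hyp}

A {\em positive hypergraph} is a finite set $S=\bigsqcup_{k\geq0}S_k$ of {\em faces}, graded by dimension, in which each $a\in S_{k+1}$ has a codomain $\gamma a\in S_k$ and a non-empty domain $\delta a\subseteq S_k$. When $k=0$ the domain is a singleton. A {\em morphism} $f$ preserves dimension and $\gamma$, and maps $\delta a$ bijectively onto $\delta(fa)$.

\medskip
{\em Notions and notation.}
\begin{enumerate}
\item For $A\subseteq S_{k+1}$ we put $\gamma A=\{\gamma a:a\in A\}$ and $\delta A=\bigcup_{a\in A}\delta a$.

\item We identify a face with its singleton, and a subset of $S_k$ with the sum of its elements in the free abelian group on $S_k$. The signs $+$ and $-$ always refer to this group; set difference is written $\sm$. The homomorphism $\partial$ is given by $\partial a=\gamma a-\delta a$, and vanishes in dimension $0$.

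\item For $A\subseteq S_{k+1}$, an {\em $A$-path} from $x$ to $y$ is a sequence $a_1,\dots,a_r$ in $A$, $r\geq1$, with $x\in\delta a_1$, $\gamma a_i\in\delta a_{i+1}$ and $\gamma a_r=y$.

\item For $x,y\in S_k$ we write $x<^+y$ if there is an $S_{k+1}$-path from $x$ to $y$. For $k\geq1$, the relation $<^-$ on $S_k$ is the transitive closure of the relation $\gamma x\in\delta y$. Thus $x<^-y$ iff $\gamma x\leq^+z$ for some $z\in\delta y$. The word {\em antichain} refers to $<^+$.

\item A set $A\subseteq S_{k+1}$ is a {\em forest} if distinct elements of $A$ have distinct codomains and disjoint domains, and there is no $A$-path from a face to itself. We view $a\in A$ as a node with input edges $\delta a$ and output edge $\gamma a$. The {\em roots} of $A$ are the elements of $\gamma A\sm\delta A$, the {\em leaves} those of $\delta A\sm\gamma A$, and the {\em inner edges} those of $\gamma A\cap\delta A$. A {\em tree} is a forest with exactly one root.
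\end{enumerate}

A subset of a forest is a forest. In a forest $A$ a path can be continued in at most one way, and from any node it can be continued to a root. In particular a non-empty forest has a root. Moreover
\begin{equation}\label{eq-forest}
\partial A=(\gamma A\sm\delta A)-(\delta A\sm\gamma A),
\end{equation}
so the roots and the leaves are the positive and the negative part of $\partial A$.

\section{Positive opetopic cardinals and their spines}\label{sec-card}

Following \cite{Z}, a {\em positive opetopic cardinal}, or just {\em cardinal}, is a non-empty positive hypergraph $S$ with four properties.
\begin{enumerate}
\item {\em Globularity.} If $\dim a\geq2$, then $\gamma\gamma a=\gamma\delta a\sm\delta\delta a$ and $\delta\gamma a=\delta\delta a\sm\gamma\delta a$.
\item {\em Strictness.} The relation $<^+$ is a strict order, and it is linear on $S_0$.
\item {\em Disjointness.} No two faces are comparable for both $<^+$ and $<^-$.
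\item {\em Pencil linearity.} Two distinct faces with the same codomain, or with intersecting domains, are comparable for $<^+$.
\end{enumerate}
We write
\[ R_k=R_k(S)=S_k\sm\delta S_{k+1} \]
for the set of $<^+$-maximal $k$-faces. A cardinal is a {\em positive opetope}, or just {\em opetope}, if $R_k$ is a singleton for every $k\leq\dim S$. The category $\pOpe$ consists of opetopes and hypergraph morphisms.

\subsection*{Spines}

The first part of the next lemma is \cite[Proposition 5.1]{Z}, with the same argument.

\begin{lemma}\label{anti}
Let $S$ satisfy strictness, disjointness and pencil linearity. Then
\begin{enumerate}
\item every set $\delta a$ is an antichain;
\item every antichain in $S_{k+1}$ is a forest;
\item $S$ satisfies globularity iff $\partial\partial=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad 1. Let $b_1,\dots,b_r$ be a path from $x\in\delta a$ to $y\in\delta a$. If $b_1=a$, then $\gamma a\leq^+y<^+\gamma a$, against strictness. Otherwise $b_1$ and $a$ are $<^+$-comparable, as both domains contain $x$. But $b_1<^-a$, against disjointness.

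Ad 2. This is pencil linearity together with strictness.

Ad 3. Let $\dim a\geq 2$. By 1 and 2, $\delta a$ is a forest, so (\ref{eq-forest}) gives the positive and negative parts of $\partial\delta a$. Those of $\partial\gamma a$ are $\gamma\gamma a$ and $\delta\gamma a$, which are disjoint by strictness. Hence globularity at $a$ says exactly that $\partial\gamma a=\partial\delta a$.
\end{proof}

Let $S$ be a positive hypergraph with $\partial\partial=0$. A {\em spine} of $S$ is a sequence of subsets $L_k\subseteq S_k$ such that $L_0$ is a singleton, each $L_{k+1}$ is a forest, and
\[ S_k=L_k\sqcup\gamma L_{k+1}\qquad(k\geq 0). \]

\begin{proposition}\label{spine}
A positive hypergraph $S$ is a cardinal iff $\partial\partial=0$ and $S$ has a spine. In that case $L_k=S_k\sm\gamma S_{k+1}$ is the set of $<^+$-minimal $k$-faces, and
\begin{equation}\label{eq-R}
R_k=L_k+\partial L_{k+1}.
\end{equation}
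\end{proposition}

\begin{proof}
Let $S$ be a cardinal and let $L_k=S_k\sm\gamma S_{k+1}$, the set of minimal $k$-faces. By Lemma \ref{anti}, $\partial\partial=0$ and each $L_{k+1}$ is a forest. By strictness, $L_0$ is a singleton. Given $x\in\gamma S_{k+1}$, choose $a$ minimal among the faces with $\gamma a=x$. If $a=\gamma b$, globularity gives $a'\in\delta b$ with $\gamma a'=\gamma\gamma b=x$, and $a'<^+a$. This is impossible, so $a\in L_{k+1}$. Thus $L$ is a spine.

Conversely, let $\partial\partial=0$ and let $L$ be a spine. For $x,y\in S_k$ write $x\prec y$ if there is an $L_{k+1}$-path from $x$ to $y$. This is a strict order whose minimal elements form $L_k$, and the faces above a given one form a chain. Put
\[ \lf{x}=\{l\in L_k: l\preceq x\}. \]
This set is non-empty, and
\begin{equation}\label{eq-meet}
\lf{x}\cap\lf{y}\neq\emptyset\quad\mbox{iff}\quad x\preceq y\ \mbox{ or }\ y\preceq x.
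\end{equation}
We have $\lf{x}=\{x\}$ for $x\in L_k$, and $\lf{\gamma a}=\bigsqcup_{y\in\delta a}\lf{y}$ for $a\in L_{k+1}$. As $\partial\gamma a=\partial\delta a$, induction on $\prec$ gives
\[ \partial\lf{x}=\partial x. \]
If $k\geq1$, then $\lf{x}\subseteq L_k$ is a non-empty forest and so has a root. Comparing (\ref{eq-forest}) with $\partial x=\gamma x-\delta x$, we see that $\gamma x\notin\delta x$ and that
\begin{equation}\label{eq-tree}
\lf{x}\ \mbox{is a tree with root $\gamma x$ and set of leaves $\delta x$.}
\end{equation}
The axioms follow from (\ref{eq-meet}) and (\ref{eq-tree}).

{\em Strictness.} By (\ref{eq-tree}), $y\in\delta x$ implies $y\prec\gamma x$. So $<^+$ coincides with $\prec$. It is linear on $S_0$ by (\ref{eq-meet}), since $L_0$ is a singleton.

{\em Pencil linearity.} If $z=\gamma x=\gamma y$, then $\lf{x}$ and $\lf{y}$ both contain the unique node of $L_k$ with output $z$. If $z\in\delta x\cap\delta y$, they both contain the unique node with input $z$. Now apply (\ref{eq-meet}).

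{\em Disjointness.} Let $x<^-y$, so that $\gamma x\preceq z\prec\gamma y$ for some $z\in\delta y$. Suppose that $l\in\lf{x}\cap\lf{y}$. Then $\gamma l\preceq\gamma x\preceq z$, so $z$ is the output of a node on the unique $L_k$-path that starts with $l$ and ends at $\gamma y$. This path lies in the tree $\lf{y}$, and $z$ is a leaf of that tree, a contradiction. By (\ref{eq-meet}), $x$ and $y$ are not $<^+$-comparable.

{\em Globularity} now holds by Lemma \ref{anti}.3.

Since $<^+$ is $\prec$, its minimal $k$-faces form $L_k$ and its maximal ones form $S_k\sm\delta L_{k+1}$. Hence $L_k+\gamma L_{k+1}=S_k=R_k+\delta L_{k+1}$, which is (\ref{eq-R}).
\end{proof}

We write $L_k(S)$ for the spine of $S$. Note that the roots of $L_{k+1}$ belong to $R_k$.

\begin{lemma}\label{rigid}
Every morphism of cardinals is injective, and a cardinal has no automorphism other than the identity.
\end{lemma}

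\begin{proof}
A morphism $f$ preserves $<^+$. We argue by induction on the dimension of faces. If $fx=fy$, then $x,y$ have dimension $0$ or, by induction, $\gamma x=\gamma y$. So they are equal or comparable, and strictness forces $x=y$. If $f$ is an automorphism, then in the same way $x$ and $fx$ are equal or comparable. As $f$ has finite order, they are equal.
\end{proof}

\subsection*{Domains, codomains and gluing}

A {\em subcardinal} is a sub-hypergraph that is a cardinal.

\begin{lemma}\label{sub}
Let $S$ be a cardinal and let $A_k\subseteq S_k$ be antichains such that $A_0$ is a singleton and, for all $k$,
\[ A_k\cap\gamma A_{k+1}=\emptyset,\qquad \delta A_{k+1}\subseteq A_k\cup\gamma A_{k+1}. \]
Then the sets $U_k=A_k\cup\gamma A_{k+1}$ form a subcardinal with spine $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{anti}.2 and Proposition \ref{spine}, it is enough to show that $U$ is closed under $\gamma$ and $\delta$. As $\gamma x\notin\delta x$, this means that $\partial x$ is a combination of faces of $U$ for each $x\in U_k$. For $x\in A_k$ this is assumed. For $x=\gamma a$ with $a\in A_{k+1}$ it follows by induction on $<^+$, because $\partial x=\partial\delta a$ and $\delta a\subseteq U_k$.
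\end{proof}

We apply the lemma three times.
\begin{enumerate}
\item The {\em $k$-domain} $\bd_kS$ has spine $(L_0,\dots,L_k)$. Its faces are those in $S_{<k}\cup L_k$.

\item The {\em $k$-codomain} $\bc_kS$ has spine $(L_0,\dots,L_{k-1},R_k)$. The set $R_0$ is a singleton by strictness. For $k\geq1$, the required inclusion $\delta R_k\subseteq L_{k-1}\cup\gamma R_k$ holds because (\ref{eq-R}) gives $\gamma R_k-\delta R_k=\partial L_k=R_{k-1}-L_{k-1}$.

\item For $x\in S_n$, the subcardinal $[x]$ has spine $(\delta\gamma^{n-1}x,\dots,\delta\gamma x,\delta x,\{x\})$. The hypotheses hold by Lemma \ref{anti}.1 and globularity. It is the least sub-hypergraph containing $x$. By (\ref{eq-R}), $R_k[x]=\{\gamma^{n-k}x\}$, so $[x]$ is an opetope.
\end{enumerate}

Conversely, an opetope $P$ of dimension $n$ has a single $n$-face $p$, and $P=[p]$. Indeed, their spines agree in dimension $n$. If they agree in dimension $k+1\leq n$, then in both opetopes $R_k$ is the root of $L_{k+1}$, so by (\ref{eq-R}) they agree in dimension $k$.

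\medskip
{\em Remark.} Our $\bd_k$ and $\bc_k$ are the operations $\bd^{(k)}$ and $\bc^{(k)}$ of \cite{Z}. The only point to check is that $\bc_kS$ omits from $S_{k-1}$ exactly the faces in the sets $\iota(a)=\gamma\delta a\cap\delta\delta a$, $a\in S_{k+1}$. The trees $\lf{r}$, $r\in R_k$, partition $L_k$, so the omitted faces $\gamma L_k\sm\gamma R_k$ are their inner edges. For $a\in S_{k+1}$, (\ref{eq-tree}) applied to $a$ gives $\lf{\gamma a}=\bigsqcup_{y\in\delta a}\lf{y}$. So the inner edges of $\lf{\gamma a}$ are those of the trees $\lf{y}$ together with $\iota(a)$. The claim follows by induction on $<^+$.

\begin{lemma}\label{glue}
Let $S$ and $T$ be cardinals with $S\cap T=\bc_kS=\bd_kT$. Then $S\cup T$ is a cardinal. Its spine is $L_j(S)$ for $j\leq k$, and $L_j(S)\sqcup L_j(T)$ for $j>k$.
\end{lemma}

\begin{proof}
We check the conditions of a spine on the edges of each dimension $j$. For $j<k$ we have $T_j\subseteq S_j$, and they are the conditions for $S$. For $j>k$ the sets $S_j$ and $T_j$ are disjoint, and they are the conditions for $S$ and for $T$. For $j=k$ we have $S_k\cap T_k=R_k(S)=L_k(T)$, so
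\[ S_k\cup T_k=L_k(S)\sqcup\gamma L_{k+1}(S)\sqcup\gamma L_{k+1}(T). \]
The inputs of nodes of $L_{k+1}(S)$ lie outside $T$, and the outputs of nodes of $L_{k+1}(T)$ lie outside $S$. So all the domains are disjoint, all the codomains are distinct, and no path passes from a node of $T$ to a node of $S$. Hence $L_{k+1}(S)\cup L_{k+1}(T)$ is a forest.
\end{proof}

\section{The $\omega$-categories generated by positive opetopic sets}\label{sec-diag}

Let $S$ be a cardinal and let $S^*$ be the set of its subcardinals. If $U,V\in S^*$ and $\bc_kU=\bd_kV$, then the hypergraph obtained by gluing $U$ and $V$ along $\bc_kU$ is a cardinal, by Lemma \ref{glue}. It maps injectively to $S$, by Lemma \ref{rigid}, so it is $U\cup V$. We put $U*_kV=U\cup V$.

\begin{lemma}\label{Sstar}
With these operations $S^*$ is an $\omega$-category.
\end{lemma}

\begin{proof}
A subcardinal is determined by its spine, and on spines the operations are
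\begin{align*}
\bd_kL&=(L_0,\dots,L_{k-1},L_k,0,\dots),\\
\bc_kL&=(L_0,\dots,L_{k-1},L_k+\partial L_{k+1},0,\dots),\\
L*_kL'&=(L_0,\dots,L_k,L_{k+1}+L'_{k+1},L_{k+2}+L'_{k+2},\dots).
\end{align*}
These are the usual operations on cells of a chain complex, cf.\ \cite{S1}. Laws 1--3 of the Appendix are read off from them, using $\partial\partial=0$. Associativity and interchange hold because composition is union.
\end{proof}

This is the $\omega$-category $S^*$ of \cite{Z}.

From now on we replace $\pOpe$ by a skeleton. A {\em positive opetopic set} is a presheaf $X$ on $\pOpe$. An element of $X(P)$ has {\em shape} $P$ and dimension $\dim P$.

Let $H$ be a sub-hypergraph of a cardinal. By Lemma \ref{rigid}, a morphism $f$ from an opetope $[p]$ to $H$ is an isomorphism onto $[fp]$, and it is determined by the face $fp$. So the presheaf of morphisms from opetopes to $H$ has exactly one element for each face of $H$. We identify $H$ with this presheaf. A map $H\to H'$ of such presheaves is a function on faces which is a morphism on every $[x]$, that is, a morphism of hypergraphs. A union of two sub-hypergraphs is their pushout, as presheaves, over their intersection.

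A {\em diagram} in $X$ is a pair $(S,f)$, where $S$ is a cardinal and $f:S\to X$ is a map of presheaves. Let $X^*$ be the set of isomorphism classes of diagrams. Define $\bd_k$ and $\bc_k$ by restricting $f$ to $\bd_kS$ and $\bc_kS$. If $\bc_k(S,f)=\bd_k(T,g)$, then there is a unique isomorphism $\bc_kS\cong\bd_kT$, and it commutes with the maps to $X$. We glue along it and put
\[ (S,f)*_k(T,g)=(S\cup T,f\cup g). \]
When $X$ is a cardinal, Lemma \ref{rigid} identifies classes of diagrams with subcardinals, so the two meanings of $X^*$ agree. A map $X\to Y$ induces a map $X^*\to Y^*$ that preserves all the operations.

\begin{proposition}
For every positive opetopic set $X$, the set $X^*$ is an $\omega$-category. The dimension of the cell $(S,f)$ is $\dim S$.
\end{proposition}

\begin{proof}
Take an instance of one of the laws. Gluing the diagrams that occur in it, as prescribed by its left-hand side, gives a diagram $(S,f)$ that contains them all. The instance is then the image under $S^*\to X^*$ of an instance in $S^*$, which holds by Lemma \ref{Sstar}. Finally, $\bd_kS\cong S$ iff $\dim S\leq k$.
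\end{proof}

By the Yoneda lemma, the elements of $X$ are the cells of $X^*$ whose cardinal is an opetope. In $S^*$ they are the cells $[x]$.

\section{Positive opetopic sets as polygraphs}\label{sec-free}

\begin{theorem}\label{free}
For every positive opetopic set $X$, the $\omega$-category $X^*$ is a positive-to-one polygraph whose generators are the elements of $X$.
\end{theorem}

\begin{proof}
If $[p]$ has dimension $n\geq1$, then $\bd[p]$ has dimension $n-1$ and $\bc[p]=[\gamma p]$. So only freeness needs proof. A cardinal of dimension $0$ is a point, which settles dimension $0$.

Let $n=m+1$, and assume that $X^*_{\leq m}$ is free on the elements of dimension at most $m$, for all $X$. In particular this holds for every cardinal $S$. If $\dim S\leq n$, then $L_n=S_n$, and each $m$-face is either in $L_m$ or is $\gamma a$ for a unique $a\in S_n$. The $m$-faces of $\bd[a]$ are those of $\delta a$. So induction on $<^+$ gives the following principle.
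\begin{quote}
$(\dagger)$ Two $\omega$-functors on $S^*_{\leq m}$ are equal if they agree in dimensions below $m$, agree on $[x]$ for $x\in L_m$, and, for $a\in S_n$, agree on $[\gamma a]$ whenever they agree on $\bd[a]$.
\end{quote}

Let $F:X^*_{\leq m}\to C$ be an $\omega$-functor. For each element $a$ of dimension $n$, let an $n$-cell $F(a):F(\bd a)\to F(\bc a)$ be given. We must extend these data uniquely to $X^*_{\leq n}$.

Let $C'$ be the $m$-category obtained from $C_{\leq n}$ by keeping only the operations $\bd_k,\bc_k,*_k$ with $k<m$. So the $m$-cells of $C'$ are the $n$-cells of $C$. The maps $\bd_m,\bc_m:C'\to C$ are $\omega$-functors. By interchange, if $G$ and $H$ are $\omega$-functors into $C'$ with $\bc_mG=\bd_mH$, then their pointwise composite $G*_mH$ is again one.

\medskip
{\em The construction.} Fix a diagram $S\to X$ with $\dim S\leq n$. When $U\subseteq S$ is a subcardinal of dimension at most $m$, or $U=[a]$ with $a\in S_n$, write $F(U)$ for the value of $F$ on the restricted diagram. We define an $\omega$-functor
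\[ W_S:S^*_{\leq m}\to C'\qquad\mbox{with}\qquad \bc_mW_S=F. \]
It equals $F$ in dimensions below $m$, and on the generators of dimension $m$ it is given by
\begin{equation}\label{eq-W}
W_S[x]=F[x]\quad(x\in L_m),\qquad
W_S[\gamma a]=W_S(\bd[a])*_mF[a]\quad(a\in S_n).
\end{equation}
This is a recursion on $<^+$. Suppose that the values $W_S[y]$, with $\bc_mW_S[y]=F[y]$, have been defined for $y\in\delta a$. By freeness they determine $W_S$ on $(\bd[a])^*$, and $\bc_mW_S=F$ there. So the composite in (\ref{eq-W}) exists. Its $m$-codomain is $F[\gamma a]$, and hence it has the lower domains and codomains required of the image of $[\gamma a]$. Now put
\[ F(S)=W_S(\bc_mS). \]
If $\dim S\leq m$, then $W_S=F$. If $S=[a]$ with $\dim a=n$, then $F(S)=F(\bd[a])*_mF[a]=F[a]$. So this extends the given data.

\medskip
{\em Uniqueness.} Let $V_S$ be the functor $W_S$ in the special case where $X=S$, $C=S^*$ and $F$ is the inclusion. A cell $U\in S^*_{\leq m}$ is a composite of generators, and composition in $S^*$ is union. So every $m$-face $x$ of $U$ occurs among these generators, and $V_S(U)\supseteq V_S[x]$. By (\ref{eq-W}) and induction, $V_S[x]$ contains every $a\in S_n$ with $\gamma a\leq^+x$. Hence $V_S(\bc_mS)$ contains all of $S_n$. Its $m$-codomain is $\bc_mS$. By (\ref{eq-R}) these two facts determine its spine, so
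\begin{equation}\label{eq-V}
V_S(\bc_mS)=S.
\end{equation}
Let $G$ be any $\omega$-functor extending the data, and read it on $S^*$ through $S^*\to X^*$. Then $GV_S=W_S$ by $(\dagger)$, and so $G(S)=F(S)$ by (\ref{eq-V}).

\medskip
{\em Domains and codomains.} We have $\bc_mF(S)=F(\bc_mS)$, since $\bc_mW_S=F$. Consider the $\omega$-functor $\pi_S=\bd_mV_S$. It is the identity in dimensions below $m$ and on $[x]$ for $x\in L_m$, and
\[ \pi_S[\gamma a]=\pi_S(\bd[a])\qquad(a\in S_n). \]
By induction on $<^+$, it takes its values in $(\bd_mS)^*$. By (\ref{eq-V}), $\pi_S(\bc_mS)=\bd_mS$. By $(\dagger)$,
\begin{equation}\label{eq-pi}
\bd_mW_S=F\pi_S.
\end{equation}
Evaluating at $\bc_mS$ gives $\bd_mF(S)=F(\bd_mS)$. The lower domains and codomains factor through these, so they are preserved as well.

\medskip
{\em Compositions.} Let $S\cup T\to X$ be a diagram of dimension at most $n$, with $S\cap T=\bc_kS=\bd_kT$ and $k\leq m$. Write $W=W_{S\cup T}$.

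If $k<m$, then by Lemma \ref{glue} the recursion for $W$ restricts to those for $W_S$ and $W_T$. Hence
\[ F(S\cup T)=W(\bc_mS*_k\bc_mT)=F(S)*_kF(T). \]

If $k=m$, it still restricts to the recursion for $W_S$. We claim that
\begin{equation}\label{eq-comp}
W=W_S\pi_T*_mW_T\qquad\mbox{on }T^*_{\leq m}.
\end{equation}
The right side is defined and is an $\omega$-functor, because $\pi_T$ takes values in $(\bd_mT)^*\subseteq S^*_{\leq m}$ and $\bc_mW_S\pi_T=F\pi_T=\bd_mW_T$ by (\ref{eq-pi}). We apply $(\dagger)$ to $T$. Below dimension $m$ both sides are $F$. For $x\in L_m(T)$ both sides give $W_S[x]$. If they agree on $\bd[a]$, where $a\in T_n$, then
\begin{align*}
W[\gamma a]&=W(\bd[a])*_mF[a]\\
&=W_S\pi_T(\bd[a])*_mW_T(\bd[a])*_mF[a]\\
&=W_S\pi_T[\gamma a]*_mW_T[\gamma a].
\end{align*}
This proves (\ref{eq-comp}). Evaluate it at $\bc_mT=\bc_m(S\cup T)$. Since $\pi_T(\bc_mT)=\bd_mT=\bc_mS$, we get $F(S\cup T)=F(S)*_mF(T)$.
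\end{proof}

\section{The presheaf category of positive-to-one polygraphs}\label{sec-presheaf}

By Theorem \ref{free} we have a functor $(-)^*:\pSet\to\pPoly$. To see that it is an equivalence, we compare the ways of attaching a new element to a presheaf and a new generator to a polygraph.

For an opetope $P=[p]$ of dimension $m+1$ put $P^\circ=P\sm\{p\}$. The spine of $P$ is that of $\bd P$ followed by $\{p\}$. So, with $q=\gamma p$,
\begin{equation}\label{eq-sphere}
P=\bd P\sqcup\{q,p\},\qquad P^\circ=\bd P\cup\bc P,\qquad \bd P\cap\bc P=\bc P\sm\{q\}.
\end{equation}
The opetope in the next lemma is the simple extension of \cite[Section 7]{Z}.

\begin{lemma}\label{bullet}
Let $S$ be a cardinal of dimension $m$ such that $R_j(S)$ is a singleton for $j<m$. Up to isomorphism, there is exactly one opetope $P$ of dimension $m+1$ with $\bd P\cong S$.
\end{lemma}

\begin{proof}
By (\ref{eq-sphere}) we must take $P=S\sqcup\{q,p\}$ with $\delta p=S_m$ and $\gamma p=q$. If $m\geq1$, the forest $S_m=L_m$ has the single root $R_{m-1}$, and by (\ref{eq-R}) its leaves are $L_{m-1}$. Globularity then forces $\gamma q=R_{m-1}$ and $\delta q=L_{m-1}$. The hypergraph so defined satisfies $\partial\partial=0$, since $\partial q=\partial S_m$, and it has the spine $(L_0,\dots,L_m,\{p\})$. It is an opetope by (\ref{eq-R}).
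\end{proof}

\begin{lemma}\label{attach}
Let $X$ be a positive opetopic set and $m\geq0$. Restriction to $\bd P$ and $\bc P$ is a bijection, natural in $X$, between
\begin{enumerate}
\item pairs $(P,b)$, where $P$ is an opetope of dimension $m+1$ and $b:P^\circ\to X$;
\item pairs $(u,v)$ of parallel cells of dimension $m$ in $X^*$, where $v$ is a generator.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ both are pairs of elements of dimension $0$. Let $m\geq1$, and let $u=(S,f)$ and $v=(Q,g)$ be as in 2. As $\bc S\cong\bc Q$, the sets $R_j(S)$, $j<m$, are singletons. So there is a unique $P$ with $\bd P\cong S$. The opetopes $\bc P$ and $Q$ have isomorphic domains, so they are isomorphic, again by Lemma \ref{bullet}.

By Lemma \ref{rigid}, $u$ and $v$ are therefore represented by unique maps $\bd P\to X$ and $\bc P\to X$. By the same lemma, the fact that $u$ and $v$ are parallel says that these maps agree on $\bd\bc P$ and on $\bc\bc P$. By (\ref{eq-sphere}), applied to $\bc P$ and to $P$, the union of these two is $\bd P\cap\bc P$. So the maps glue to a unique $b:P^\circ\to X$.
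\end{proof}

{\it Proof of Theorem \ref{A}.}~
Every non-identity morphism into an opetope $P$ factors through $P^\circ$. Hence a presheaf $X$ is built dimension by dimension. Given its part $X_{\leq m}$, its elements of dimension $m+1$ form an arbitrary set, each member of which carries a shape $P$ and a boundary $P^\circ\to X_{\leq m}$. A map of presheaves is a dimension-preserving function on elements that respects shapes and boundaries.

The functor $(-)^*$ is faithful, because the elements of $X$ are the generators of $X^*$.

It is full. Let $h:X^*\to Y^*$ be a map of polygraphs, and suppose that on $X^*_{\leq m}$ it is induced by a map of presheaves, also written $h$. This is clear for $m=0$. Let $x$ be an element of dimension $m+1$, with shape $P$ and boundary $b$. The domain and codomain of the generator $hx$ correspond under Lemma \ref{attach} to $(P,hb)$. So $hx$ has shape $P$ and boundary $hb$. Thus $h$ gives a map of presheaves up to dimension $m+1$, and this map induces $h$, since the two agree on generators.

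It is essentially surjective. Let $A$ be in $\pPoly$, and suppose that we have built $X_{\leq m}$ and an isomorphism of polygraphs $A_{\leq m}\cong X_{\leq m}^*$. For $m=0$ we take the $0$-cells of $A$. For each generator $a$ of dimension $m+1$, Lemma \ref{attach} turns $(\bd a,\bc a)$ into a pair $(P,b)$. Adjoin an element with this shape and boundary. By Theorem \ref{free} the isomorphism extends to dimension $m+1$. Taking the union over $m$ gives $A\cong X^*$.

So $(-)^*$ is an equivalence. As $\pPoly(P^*,X^*)\cong X(P)$, naturally in $P$ and $X$, its inverse is the functor in the statement. $~~\Box$
\medskip

We also recover the description of all cells given in \cite{Z}, and one of its consequences.

\begin{corollary}
The set of $n$-cells of a positive-to-one polygraph $A$ is naturally $\coprod_S\pPoly(S^*,A)$, where $S$ runs over the isomorphism classes of cardinals of dimension at most $n$. The functor $\be$ preserves connected limits.
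\end{corollary}

\begin{proof}
For $A=X^*$ the formula is the definition of $X^*$, as cardinals have no non-trivial automorphisms. A coproduct of representable functors preserves connected limits, and limits in $\oC$ are computed on the sets of $n$-cells.
\end{proof}

\section{The monadic adjunction}\label{sec-monadic}

For an $\omega$-category $C$, let $NC$ be the polygraph generated by the presheaf $P\mapsto\oC(P^*,C)$.

\begin{proposition}
The functor $N:\oC\to\pPoly$ is right adjoint to $\be$.
\end{proposition}

\begin{proof}
By Theorem \ref{A}, we must show that $\omega$-functors $F:X^*\to C$ correspond bijectively to natural families of $\omega$-functors $G_x:P^*\to C$, indexed by the elements $x:P\to X$, through $G_x=Fx^*$. Given the family, we are forced to put $F(x)=G_x(P)$. Suppose that $F$ is defined, and $Fy^*=G_y$, for the elements $y$ of dimension less than that of $x$. By naturality, $Fx^*$ and $G_x$ agree on the generators of $(P^\circ)^*$. So $G_x(P)$ has the required domain and codomain. By Theorem \ref{free}, $F$ extends to the dimension of $x$, and then $Fx^*=G_x$.
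\end{proof}

In the rest of this section $X,Y,\dots$ denote positive-to-one polygraphs. Call $X$ {\em $k$-globular} if the domain of each generator of dimension greater than $k$ is a generator. Let $\mathcal K$ be the category of positive-to-one polygraphs and {\em all} $\omega$-functors between them.

\begin{lemma}\label{retract}
Let $\varphi:F\to G$ be a natural transformation between functors $\mathcal K^{op}\to Set$ whose restrictions to $\pPoly^{op}$ are representable. If $\varphi_X$ is bijective for all $0$-globular $X$, then it is bijective for all $X$.
\end{lemma}

\begin{proof}
Every polygraph is the colimit in $\pPoly$ of its truncations, and a polygraph of dimension at most $k$ is $k$-globular. So it suffices to assume that $\varphi$ is bijective on $k$-globular polygraphs, and to prove it bijective on a $(k+1)$-globular $X$.

Put $K=X_{\leq k}$. Let $I$ be the set of pairs $i=(u_i,v_i)$ of parallel cells of dimension $k$ in $K$ such that $v_i$ is a generator. Each generator $a$ of $X$ of dimension greater than $k$ gives a pair $i(a)=(\bd_ka,\bc_ka)\in I$. We build a positive-to-one polygraph $Y$ by adjoining to $K$
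\begin{enumerate}
\item a $k$-generator $w_i$ parallel to $v_i$, for each $i\in I$;
\item a $(k+1)$-generator $e_i:u_i\to w_i$, for each $i\in I$;
\item a generator $a'$ for each generator $a$ of $X$ of dimension greater than $k$, of the same dimension as $a$, where
\[ a':w_{i(a)}\to v_{i(a)}\ \mbox{ if }\dim a=k+1,\qquad a':(\bd a)'\to(\bc a)'\ \mbox{ otherwise.} \]
\end{enumerate}
The last case makes sense because $\bd a$ and $\bc a$ are then parallel generators, with $i(\bd a)=i(\bc a)=i(a)$.

Let $K'\subseteq Y$ be generated by $K$ and the $w_i$. Let $Z$ be generated by $K'$ and the $e_i$, and let $X'$ be generated by $K'$ and the $a'$. Then $Y$ is the pushout in $\pPoly$ of $Z$ and $X'$ over $K'$. The polygraphs $K$, $K'$ and $X'$ are $k$-globular.

Define $\omega$-functors $s:X\to Y$ and $r:Y\to X$, both the identity on $K$, by
\[ s(a)=e_{i(a)}*_ka',\qquad r(w_i)=r(e_i)=u_i,\qquad r(a')=a. \]
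These assignments respect domains and codomains, and $rs=1_X$. The functor $r$ restricts to $\omega$-functors $K'\to K$, $Z\to K$ and $X'\to X$.

For $H=F$ or $H=G$, form the pullback
\[ E_H=H(K)\times_{H(K')}H(X') \]
along $r:K'\to K$ and the inclusion $K'\to X'$. We have maps
\[ H(X)\longrightarrow E_H\longrightarrow H(Z)\times_{H(K')}H(X')\cong H(Y)\xrightarrow{\ H(s)\ }H(X). \]
The first is induced by the inclusion $K\to X$ and by $r:X'\to X$. The second is induced by $r:Z\to K$ and the identity of $X'$. The isomorphism holds because $H$ is representable on $\pPoly$. The composite $H(X)\to H(Y)$ is $H(r)$, as one sees by restricting to $Z$ and to $X'$. So the whole composite is the identity.

All these maps commute with $\varphi$. Hence $\varphi_X$ is a retract of the map $E_F\to E_G$. That map is bijective, because $K$, $K'$ and $X'$ are $k$-globular. So $\varphi_X$ is bijective.
\end{proof}

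We use Beck's theorem in the following form \cite[VI.7]{CWM}. A right adjoint is monadic iff it reflects isomorphisms and every parallel pair whose image has a split coequalizer has a coequalizer that the functor preserves. We also use that the forgetful functor $U:\oC\to\Glob$ to globular sets is monadic \cite[Appendix F]{Le}.

\medskip
{\it Proof of Theorem \ref{B}.}~
Let $\alpha^n$ be the free $\omega$-category on one $n$-cell, and define $\Gamma:\pPoly\to\Glob$ by $(\Gamma Y)_n=\pPoly(\alpha^n,Y)$. Then $\Gamma N\cong U$, so $N$ reflects isomorphisms. If $X$ is $0$-globular, its generators form a globular set $|X|$, and
\begin{equation}\label{eq-glob}
\pPoly(X,Y)\cong\Glob(|X|,\Gamma Y).
\end{equation}

Let $f,g:A\to B$ be $\omega$-functors such that $Nf,Ng$ have a split coequalizer $p:NB\to Q$. Then $\Gamma p$ is a split coequalizer of $Uf,Ug$. So $f,g$ have a coequalizer $q:B\to C$, and $U$ preserves it. Let $\psi:Q\to NC$ be the map with $\psi p=Nq$. Then $\Gamma\psi$ is invertible. It remains to show that $\psi$ is invertible.

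Define functors $F,G:\mathcal K^{op}\to Set$ by
\[ F(X)={\rm coeq}\bigl(\oC(X,A)\rightrightarrows\oC(X,B)\bigr),\qquad G(X)=\oC(X,C). \]
Composition with $q$ gives a natural transformation $\varphi:F\to G$. Every functor preserves split coequalizers. So on $\pPoly$ we have $F\cong\pPoly(-,Q)$ and $G\cong\pPoly(-,NC)$, and $\varphi$ is composition with $\psi$. By (\ref{eq-glob}), $\varphi$ is bijective on $0$-globular polygraphs. By Lemma \ref{retract} it is bijective on all polygraphs in $\pPoly$, and so $\psi$ is invertible. $~~\Box$

\medskip
{\em Remark.} Theorem \ref{A} was used in this section only to construct $N$. For the category of all polygraphs the right adjoint is standard, see \cite[Section 1]{Me}, and the same proof shows that it is monadic. Two changes are needed. First, call $X$ $k$-globular if both the domain and the codomain of each generator of dimension $n>k$ are generators of dimension $n-1$. Second, whisker on both sides in Lemma \ref{retract}. Let $I$ consist of all pairs of parallel $k$-cells of $K$. Add to $K'$ a second $k$-generator $\bar w_i$ parallel to $v_i$, and add to $Z$ a generator $\bar e_i:\bar w_i\to v_i$. Take $a':w_{i(a)}\to\bar w_{i(a)}$ in dimension $k+1$, and put
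\[ s(a)=e_{i(a)}*_ka'*_k\bar e_{i(a)},\qquad r(\bar w_i)=r(\bar e_i)=v_i. \]
Again $rs=1_X$, the polygraphs $K$, $K'$, $X'$ are $k$-globular, and $r$ maps $Z$ to $K$. The rest of the argument is unchanged.

\section{Appendix: conventions on $\omega$-categories and polygraphs}

We identify a cell with its identities and compose in diagrammatic order. So an {\em $\omega$-category} is a set with operations $\bd_k,\bc_k$, $k\geq0$, and composites $u*_kv$, defined when $\bc_ku=\bd_kv$. Every cell $u$ satisfies $\bd_ku=u$ for some $k$, and the least such $k$ is its {\em dimension}. With ${\bf a},{\bf b}$ standing for $\bd$ or $\bc$, the laws are the following, each read as holding when its left side is defined.
\begin{enumerate}
\item ${\bf a}_j{\bf b}_ku={\bf a}_ju$ for $j<k$, and ${\bf a}_j{\bf b}_ku={\bf b}_ku$ for $j\geq k$.
\item $\bd_k(u*_kv)=\bd_ku$ and $\bc_k(u*_kv)=\bc_kv$. For $j>k$, ${\bf a}_j(u*_kv)={\bf a}_ju*_k{\bf a}_jv$.
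\item $\bd_ku*_ku=u$ and $u*_k\bc_ku=u$.
\item $(u*_kv)*_kw=u*_k(v*_kw)$.
\item $(u*_jv)*_k(u'*_jv')=(u*_ku')*_j(v*_kv')$ for $k<j$.
\end{enumerate}
An {\em $n$-cell} is a cell of dimension at most $n$. The $n$-cells of $C$ form the truncation $C_{\leq n}$. For $u$ of dimension $n\geq 1$ we write $\bd u=\bd_{n-1}u$ and $\bc u=\bc_{n-1}u$. Two $n$-cells are {\em parallel} if $n=0$ or if they have the same $(n-1)$-domain and the same $(n-1)$-codomain.

A {\em polygraph} is an $\omega$-category $A$ with a set of {\em generators} in each dimension, such that the generators of dimension $0$ are the $0$-cells and the following holds for all $m\geq0$. Given an $\omega$-functor $F:A_{\leq m}\to C$ and an $(m+1)$-cell $F(a):F(\bd a)\to F(\bc a)$ for each generator $a$ of dimension $m+1$, there is a unique $\omega$-functor $A_{\leq m+1}\to C$ extending these data. A {\em map of polygraphs} is an $\omega$-functor that sends generators to generators of the same dimension.

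Generators with prescribed parallel domains and codomains can always be adjoined freely, without changing the cells of lower dimension \cite{Bu}, \cite[Section 1]{HMZ}. Every cell of a polygraph is a composite of generators. This follows by induction on $n$, applying the universal property to the sub-$\omega$-category of $A_{\leq n}$ formed by such composites.

A polygraph is {\em positive-to-one} if, for each generator $a$ of dimension $m+1$, both $\bd a$ and $\bc a$ have dimension $m$ and $\bc a$ is a generator. These polygraphs and their maps form $\pPoly$, and $\be:\pPoly\to\oC$ forgets the generators.

\end{document}
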